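\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title[Geometric genus and framed cobordism]{The geometric genus and the framed cobordism class of links of Gorenstein singularities}
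\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the link of a normal Gorenstein surface singularity, with its canonical framing. We show that its class in $\pi_3^s=\Z/24$ is $12p_g+K^2+\chi$, whether or not the singularity is smoothable. More generally, we determine the parity of the geometric genus of any isolated Gorenstein singularity of dimension $4k+2$ from a resolution and a spin filling of the link. We also compute all the Rokhlin invariants of any normal surface singularity link in analytic terms. The main step identifies the mod 2 index of a compact characteristic divisor in an open complex manifold with a topological index.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The goal of this article is to compute the element of the third stable homotopy group of spheres defined by a Gorenstein surface singularity.

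Let $(X,o)$ be a normal Gorenstein surface singularity with link $M$. Fix a good resolution $\tX\to X$. Let $K$ be its canonical cycle, $\chi(\tX)$ its topological Euler characteristic, and $p_g=h^1(\tX,\cO_{\tX})$ the geometric genus. A nowhere vanishing holomorphic 2--form on $X\setminus\{o\}$ determines a framing $\varphi_{can}$ of $M$, hence an element of $\pi_3^s\cong\Z/24$. This group is detected by the real $e$--invariant $e_\R:\pi_3^s\to\Q/\Z$ of Adams \cite{Ad}.

Seade \cite{Se1,Se2} proved that
\begin{equation}\label{eq:eC}
2\,e_\R(M,\varphi_{can})=\frac{K^2+\chi(\tX)}{12}\quad\text{in }\Q/\Z,
\end{equation}
which leaves two possibilities for the class. If $(X,o)$ has a smoothing with Milnor number $\mu$, he showed that $e_\R=(\mu+1)/24$. In that case the formula of Laufer and Steenbrink gives $\mu+1=12p_g+K^2+\chi(\tX)$, cf. \cite{La,Ste}. Thus, for smoothable germs, the parity of $p_g$ decides between the two possibilities.

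The integer $12p_g+K^2+\chi(\tX)$ is defined without any smoothing, and many Gorenstein germs have none \cite{Wa}. Does it always give the class of the link? This problem goes back to \cite{Se2} and to the work of Esnault, Seade and Viehweg \cite{ESV}, who interpreted the parity of $p_g$ as an analytic mod 2 index. The framed cobordism classes of quotients of 3--dimensional Lie groups were computed in \cite{SS}. The more recent integral lift of the $e$--invariant in \cite{Se3} again assumes smoothability. We are not aware of a treatment of the general case, and we settle it here.

\begin{theorem}\label{th:A}
For every normal Gorenstein surface singularity,
$$e_\R(M,\varphi_{can})=\frac{12p_g+K^2+\chi(\tX)}{24}\quad\text{in }\Q/\Z.$$
\end{theorem}

There is no restriction on the link: the resolution graph may have cycles and curves of any genus. In this generality the parity of $p_g$ is not determined by the graph, see Example \ref{ex:cone}.

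\subsection{}
Theorem \ref{th:A} is the two--dimensional case of the next statement.

\begin{theorem}\label{th:B}
Let $(X,o)$ be an isolated Gorenstein singularity of dimension $n=4k+2$, with a resolution $\tX$ as in \ref{ss:res}, and set $p_g=h^{n-1}(\tX,\cO_{\tX})$. The link, with its canonical spin structure, bounds a compact spin manifold $F$. For any such $F$, the closed manifold $Z=\tX\cup_M(-F)$ satisfies
$$p_g\equiv\big\langle e^{-K/2}\widehat A(Z),[Z]\big\rangle \pmod 2.$$
\end{theorem}

In fact, we prove a congruence for every normal isolated singularity of dimension $4k+2$ and every bounding spin structure of its link (Theorem \ref{th:sing}). For surfaces it gives all the Rokhlin invariants of the link (Corollary \ref{cor:Rokhlin}). In particular, Durfee's formula \cite{Du} for the signature of a Milnor fiber holds modulo 16 for any spin filling of the canonical spin structure.

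\subsection{}
The proof has two steps. First, we read $p_g$ as the constant term of the Hilbert polynomial of a divisorial filtration. For surfaces this is a standard technique, see \cite{Ok} or \cite[2.3]{LN}. We observe that the values of the Hilbert function at large cycles are the mod 2 indices of certain non--reduced divisors on $\tX$.

Second, we compute the mod 2 index of an arbitrary compact characteristic divisor topologically (Theorem \ref{th:div}). For divisors in {\it closed} complex manifolds such congruences are due to Libgober \cite{Li} and to Esnault, Seade and Viehweg \cite{ESV}, following Atiyah \cite{At}. Here the ambient manifold is open, and it is closed up by a manifold which has no complex structure. Therefore we replace the divisor by a conjugate--linear perturbation of the Dirac operator, which can be transplanted to the closed manifold.

The analytic tools are adapted from known ones: the mod 2 index of \cite{AS}, the relative index theorems of \cite{GL,Bu}, and conjugate--linear perturbations as used by Taubes \cite{Ta}. We prove the versions that we need.

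\subsection{}
The article is divided as follows.

2. \ Isolated singularities and spin structures

3. \ A mod 2 index on open manifolds

4. \ Compact characteristic divisors

5. \ The constant term of the Hilbert polynomial

6. \ The case of surface singularities

\section{Isolated singularities and spin structures}

\subsection{Resolutions}\label{ss:res}
Let $(X,o)$ be a normal isolated singularity of dimension $n\geq 2$. We take a small contractible Stein representative $X$ and set $U=X\setminus\{o\}$. We fix a projective resolution $\pi:\tX\to X$ with the following properties. It is an isomorphism over $U$, the fiber $E=\pi^{-1}(o)=\bigcup_{v\in\cV}E_v$ is a simple normal crossing divisor, and there is an effective divisor $A$ with support $E$ such that $-A$ is $\pi$--ample. Such resolutions exist by Hironaka's theorem. For $n=2$ any good resolution will do.

A {\it cycle} is an integral divisor supported on $E$. In topological statements $\tX$ stands for the compact part of the resolution bounded by the link $M$. The canonical line bundle of a complex manifold $Y$ is denoted by $\omega_Y$.

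For a line bundle $L$ on $\tX$ the groups $H^q(\tX,L)$, $q>0$, are finite dimensional, and they vanish for $q\geq n$. We will use duality along the exceptional set \cite{Ka}:
\begin{equation}\label{eq:dual}
H^q_E(\tX,\omega_{\tX}\otimes L^{-1})\cong H^{n-q}(\tX,L)^*\qquad (q<n).
\end{equation}
We define
\begin{equation}\label{eq:p}
p(L):=\dim\frac{H^0(U,L)}{H^0(\tX,L)}+\sum_{q=1}^{n-1}(-1)^{q-1}h^q(\tX,L).
\end{equation}
The first term is finite, since it is the colength of $\pi_*L$ in its reflexive hull.

\subsection{Spin structures and characteristic cycles}
The spin structures of a complex manifold $Y$ correspond to the isomorphism classes of pairs consisting of a holomorphic line bundle $\Theta$ and an isomorphism $\Theta^2\cong\omega_Y$, cf. \cite[\S3]{At}. Since $U$ retracts onto $M$, a spin structure $\fs$ of $M$ gives such a pair on $U$.

\begin{lemma}
The bundle $\Theta$ extends to a line bundle $L$ on $\tX$ such that $\Theta^2\cong\omega_U$ extends to an isomorphism $L^2\cong\omega_{\tX}(-W)$ for some cycle $W$.
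\end{lemma}

\begin{proof}
Take a polydisc $\Delta$ in which $E=\{z_1\cdots z_r=0\}$, and a generator $\Omega$ of $\omega_\Delta$. The solutions $\theta\in\Theta$ of $\theta^2=\Omega$ form a double cover of $\Delta\setminus E$. Put $\epsilon_j=1$ if its monodromy around $z_j=0$ is non--trivial, and $\epsilon_j=0$ otherwise. This number depends only on the corresponding component of $E$. The equation $\theta^2=\prod_jz_j^{\epsilon_j}\cdot\Omega$ has a single valued solution, and we declare it to be a generator of $L$. The ratio of two such generators has a square which is a unit across $E$, so it is itself a unit.
\end{proof}

Replacing $L$ by $L(-l)$, for a cycle $l$, replaces $W$ by $W+2l$. We call the cycles so obtained the {\it characteristic cycles} of $\fs$, and we write $L_W$ for the extension belonging to $W$. We also set
\begin{equation}\label{eq:d}
d(\fs):=\sum_{0<q<n-1,\ q\text{ even}}h^q(U,\Theta).
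\end{equation}
This sum is finite (see the proof of Lemma \ref{lem:Hilb}), and it is empty for surfaces.

\subsection{The Gorenstein case}\label{ss:Gor}
Assume that $(X,o)$ is Gorenstein, and let $\Omega$ be a nowhere vanishing holomorphic $n$--form on $U$. The pair $(\cO_U,\Omega)$ defines the {\it canonical spin structure} $\fs_{can}$. The divisor $K$ of $\Omega$ on $\tX$ is a characteristic cycle, and $L_K=\cO_{\tX}$.

Since $X$ is Cohen--Macaulay, $H^q(U,\cO_U)=0$ for $0<q<n-1$. By (\ref{eq:dual}) and Grauert--Riemenschneider vanishing, the same holds for $H^q(\tX,\cO_{\tX})$. Hence, for $n$ even,
\begin{equation}\label{eq:Gor}
d(\fs_{can})=0\qquad\text{and}\qquad p(L_K)=p_g.
\end{equation}

\section{A mod 2 index on open manifolds}

\subsection{The setup}
Let $Z$ be a smooth manifold without boundary.

\begin{definition}
A {\it Dirac datum} on $Z$ consists of:

(a) a complete Riemannian metric, a positive smooth density, and a Hermitian bundle $S=S^+\oplus S^-$;

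(b) an odd, $\C$--linear, formally self--adjoint first order operator $D$ on $S$, whose symbol $c(df):=[D,f]$ satisfies $c(\xi)^2=-|\xi|^2$ for real covectors $\xi$;

(c) a conjugate--linear bundle endomorphism $J$ which preserves $S^\pm$ and is skew--adjoint for $\mathrm{Re}\langle\ ,\ \rangle$.

The datum is {\it quaternionic} on an open set if $J^2=-1$ and $JD=DJ$ there. We always require it to be quaternionic outside a compact set.
\end{definition}

Consider the real operators
$$P:=iD+J,\qquad I:=\pm i\ \text{ on }S^\pm.$$
Then $I^2=-1$ and $PI=-IP$. By completeness, $D$ is essentially self--adjoint on $C_c^\infty(S)$, cf. \cite{Ch}. As $J$ is bounded, the closure of $P$ is skew--adjoint on the real Hilbert space $L^2(S)$. Where the datum is quaternionic we have $-P^2=D^2+1$. Hence
\begin{equation}\label{eq:gap}
\|Pu\|\geq\|u\|
\end{equation}
for every $u\in C_c^\infty(S)$ supported there.

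For $0<\lambda<1$ let $N(\lambda)$ be the real rank of the spectral projection of $P^*P$ onto $[0,\lambda)$. By the min--max principle, it is the supremum of the dimensions of those real subspaces of $C_c^\infty(S)$ whose non--zero elements satisfy $\|Pu\|^2<\lambda\|u\|^2$.

\begin{lemma}\label{lem:cut}
Let $\phi,\psi$ be smooth real functions with $\phi^2+\psi^2=1$ and $|d\phi|^2+|d\psi|^2\leq\eta$. Assume that the datum is quaternionic near the support of $\psi$, and that $\lambda+\eta<1$. If $u\in C_c^\infty(S)$ and $\|Pu\|^2<\lambda\|u\|^2$, then
$$\|P(\phi u)\|^2<(\lambda+\eta)\|\phi u\|^2.$$
In particular, $\phi u\neq0$.
\end{lemma}

\begin{proof}
We have $P(\phi u)=\phi Pu+ic(d\phi)u$, and similarly for $\psi$. Since $\phi\,d\phi+\psi\,d\psi=0$, the mixed terms cancel, and
$$\|P(\phi u)\|^2+\|P(\psi u)\|^2\leq\|Pu\|^2+\eta\|u\|^2<(\lambda+\eta)\big(\|\phi u\|^2+\|\psi u\|^2\big).$$
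Now apply (\ref{eq:gap}) to $\psi u$.
\end{proof}

\subsection{The index and its homotopy invariance}
By completeness, for any $\eta>0$ the function $\phi$ of Lemma \ref{lem:cut} can be chosen with compact support. The elliptic estimate and Rellich's lemma then show that $N(\lambda)$ is finite. Thus the spectrum of $P^*P$ in $[0,1)$ consists of isolated eigenvalues of finite multiplicity.

The $L^2$--kernel of $P$ is $I$--invariant, so its real dimension is even. We define
$$\iota:=\tfrac12\dim_\R\ker P\ \in\Z/2.$$
On the eigenspace of an eigenvalue $\nu>0$ of $P^*P$, the operators $I$ and $P/\sqrt\nu$ anticommute and have square $-1$. This eigenspace is a vector space over the quaternions, so its real dimension is divisible by four. Therefore
\begin{equation}\label{eq:iota}
\iota\equiv N(\lambda)/2\pmod2\qquad\text{for every }0<\lambda<1.
\end{equation}

\begin{lemma}\label{lem:hom}
(a) The invariant $\iota$ is constant in any smooth family of Dirac data, $t\in[0,1]$, which is independent of $t$ outside a compact set.

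(b) If $Z$ is closed, then $\iota\equiv\ind(D:S^+\to S^-)\pmod 2$.
\end{lemma}

\begin{proof}
(a) Fix $t_0$. By the elliptic estimate, the quadratic forms $\|u\|_t^2$ and $\|P_tu\|_t^2+\|u\|_t^2$ differ from their values at $t_0$ by factors which tend to $1$, uniformly in $u$, as $t\to t_0$. Choose $[\lambda-\eta,\lambda+\eta]\subset(0,1)$ disjoint from the spectrum at $t_0$. For $t$ near $t_0$ we get $N_{t_0}(\lambda-\eta)\leq N_t(\lambda)\leq N_{t_0}(\lambda+\eta)$. The outer terms agree, so (\ref{eq:iota}) applies.

(b) On a closed manifold the quaternionic condition is empty. By (a) we may deform $J$ to $0$, and then $\iota=\dim_\C\ker D|_{S^+}+\dim_\C\ker D|_{S^-}$.
\end{proof}

\subsection{Excision}

\begin{proposition}\label{prop:exc}
Let $Z_1$ and $Z_2$ carry Dirac data, and let both contain the same compact domain $Z_0$ with smooth boundary $M$. Assume that the two data agree near $Z_0$, and that each is quaternionic near $Z_j\setminus\mathrm{int}\,Z_0$. Then they have the same invariant $\iota$.
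\end{proposition}

\begin{proof}
Given a positive function $\rho$, we can replace $D$ by $\rho^{1/2}D\rho^{1/2}$ and the norm $|\xi|$ of covectors by $\rho|\xi|$, keeping the density, $S$ and $J$. This preserves the quaternionic condition.

Take a collar $M\times(-2,2)$ on which the two data agree and are quaternionic, with coordinate $t$ negative inside $Z_0$. Let $\rho_0$ equal $|t|$ for $|t|\leq1/2$, equal $1$ outside $\{|t|<1\}$, and be smooth and positive off $M$. Let $\rho_\epsilon$ be smooth and positive everywhere, and equal to $\rho_0$ outside $\{|t|<\epsilon\}$.

Denote by $Z_{j,\epsilon}$ the datum of $Z_j$ modified by $\rho_\epsilon$. By Lemma \ref{lem:hom}(a) it has the same invariant as $Z_j$. Denote by $Z_\infty$ the interior of $Z_0$ with the datum modified by $\rho_0$. Its metric is complete, so this is a Dirac datum as well.

The three data $Z_{1,\epsilon}$, $Z_{2,\epsilon}$, $Z_\infty$ coincide on $Z_0\setminus\{t>-\epsilon\}$. Put $\phi=\cos\vartheta$ and $\psi=\sin\vartheta$, where $\vartheta$ increases from $0$ to $\pi/2$ on $-1/2\leq t\leq-2\epsilon$, and is constant on each side of this region. The width of the region in the modified metric tends to infinity as $\epsilon\to0$. Hence, for any $\eta>0$ and for $\epsilon$ small, we can arrange that $|d\phi|^2+|d\psi|^2\leq\eta$.

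The support of $\phi$ lies in the common part. Applying Lemma \ref{lem:cut} in both directions, we obtain
$$N_{Z_\infty}(\lambda-\eta)\leq N_{Z_{j,\epsilon}}(\lambda)\leq N_{Z_\infty}(\lambda+\eta)\qquad(j=1,2).$$
Choose first $[\lambda-\eta,\lambda+\eta]\subset(0,1)$ disjoint from the spectrum of $Z_\infty$, and then $\epsilon$. The middle term is then independent of $j$, and we conclude by (\ref{eq:iota}).
\end{proof}

\section{Compact characteristic divisors}

\subsection{The statement}\label{ss:div}
Let $Y$ be a complex manifold of dimension $n=4k+2$. It need not be compact, algebraic or K\"ahler. Let $L$ be a holomorphic line bundle, and let $s:L^2\to\omega_Y$ be a holomorphic map whose zero locus is a {\it compact} divisor $W$. This divisor may be singular and non--reduced.

Put $L':=\omega_Y\otimes L^{-1}$. Then $s$ gives an exact sequence
\begin{equation}\label{eq:Q}
0\to L\xrightarrow{\ s\ }L'\to Q\to0,\qquad Q=L'|_W.
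\end{equation}
By adjunction $Q^2$ is the dualizing sheaf of $W$. Following \cite{At,ESV}, the {\it mod 2 index} of $W$ is the parity of
$$h(W):=\sum_{q\text{ even}}h^q(W,Q).$$

Let $Y_0\subset Y$ be a compact domain with smooth boundary $M$, containing $W$ in its interior. The pair $(L,s)$ defines a spin structure on $M$. Suppose that $M$ is the spin boundary of a compact spin manifold $F$, and set $Z=Y_0\cup_M(-F)$. The divisor $W$ defines a class in $H^2(Y_0,M;\Z)$, hence in $H^2(Z,\Z)$. We write
\begin{equation}\label{eq:ind}
\ind(W,F):=\big\langle e^{-W/2}\widehat A(Z),[Z]\big\rangle.
\end{equation}

\begin{theorem}\label{th:div}
$h(W)\equiv\ind(W,F)\pmod 2$.
\end{theorem}

We construct Dirac data on $Y$ and on $Z$ whose invariants are the two sides.

\subsection{The Dirac datum of $(L,s)$}\label{ss:datum}
Choose a complete Hermitian metric on $Y$ and a Hermitian metric on $L$. Set
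$$S=\bigoplus_q\Lambda^{0,q}\otimes L,\qquad S'=\bigoplus_q\Lambda^{0,q}\otimes L',$$
both graded by the parity of $q$. Put $\varepsilon(q)=(-1)^{q(q+1)/2}$. We define a perfect pairing $b:S\otimes S'\to\Lambda^{n,n}$ by $b(u,v)=\varepsilon(q)\,u\wedge v$ if $u$ and $v$ have degrees $q$ and $n-q$, and by zero if the degrees are not complementary.

Since $\varepsilon(q+1)=(-1)^{q+1}\varepsilon(q)$, Stokes' theorem gives, for compactly supported $u$,
\begin{equation}\label{eq:Stokes}
\int b(\db u,v)=\int b(u,\db v).
\end{equation}
Moreover, $\varepsilon(q)\varepsilon(n-q)(-1)^{q(n-q)}=\varepsilon(n)=-1$, because $n\equiv2\pmod4$. Hence
\begin{equation}\label{eq:skew}
b(u,sw)=-b(w,su)\qquad(u,w\in S).
\end{equation}

Define the conjugate--linear isomorphism $\tau:S'\to S$ by $b(u,v)=\langle u,\tau v\rangle\,\mathrm{vol}$. It preserves parity. We give $S'$ the metric for which $\tau$ is an isometry. By (\ref{eq:Stokes}) we have $\db^*\tau=\tau\db$, and taking adjoints gives $\db\tau=\tau\db^*$. So, if $D$ and $D'$ denote the operators $\db+\db^*$ of $S$ and $S'$, then
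$$D\tau=\tau D'.$$

Set $J:=\tau\circ s$. It is conjugate--linear, and it is skew--adjoint by (\ref{eq:skew}). In a unitary frame it sends each exterior monomial to the complementary one, multiplied by a sign and by a function $f$ which does not depend on the monomial. This function vanishes exactly on $W$. We rescale the metric of $L$ so that $|f|=1$ outside a compact subset $Y_1$ of the interior of $Y_0$.

Outside $Y_1$ the map $J$ is a skew--adjoint isometry, so $J^2=-1$. There $s=\tau^{-1}J$ is an isometry commuting with $\db$, hence also with $\db^*$. It follows that $JD=DJ$ outside $Y_1$. Thus $(S,D,J)$, with the norm $|\xi^{0,1}|$ on real covectors, is a Dirac datum on $Y$ which is quaternionic outside $Y_1$.

\subsection{The analytic side}

\begin{proposition}\label{prop:an}
For this datum, $\frac12\dim_\R\ker P=h(W)$.
\end{proposition}

\begin{proof}
Consider the mapping cone
$$C^q=(\Lambda^{0,q+1}\otimes L)\oplus(\Lambda^{0,q}\otimes L'),\qquad\delta(u,v)=(-\db u,\ su+\db v).$$
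By (\ref{eq:Q}) and Dolbeault's theorem, its complex of smooth sections has cohomology $H^*(W,Q)$. The operator $T=\delta+\delta^*$ is given by
$$T(u,v)=(-Du+s^*v,\ su+D'v).$$
It is essentially self--adjoint, since the metric is complete and $s$ is bounded.

{\it Step 1. Comparison with $P$.} To $u=u^++u^-\in S$ we attach
$$w=(u^-,v)\in C^{even},\qquad v=\tau^{-1}(iu^+).$$
This is a real linear isometry of $S$ onto $C^{even}$. From $s=\tau^{-1}J$ we get $s^*=-J\tau$, so $s^*v=iJu^+$. Therefore
\begin{align*}
i\,(Pu)^+&=-Du^-+iJu^+=-Du^-+s^*v,\\
(Pu)^-&=iDu^++Ju^-=\tau(D'v+su^-).
\end{align*}
Thus $\|Pu\|=\|Tw\|$. In particular $\ker P\cong\ker T^{even}$ as real vector spaces, where $T^{even}$ is the restriction of $T$ to $C^{even}$. Furthermore, $T^{even}$ has closed range, since $P$ has. Hence the range of its adjoint $T^{odd}$ is $(\ker T^{even})^\perp$.

{\it Step 2. Conditions at infinity.} Let $\mathcal D$ be the complex of smooth sections $w$ of $C^*$ with $w,\delta w\in L^2$. Outside $Y_1$ the bounded bundle map $\kappa(u,v)=(s^{-1}v,0)$ satisfies $\delta\kappa+\kappa\delta=1$. Choose a smooth function $\beta$ which is $0$ near $Y_1$ and $1$ outside a compact set. Then
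$$R=1-\delta(\beta\kappa)-(\beta\kappa)\delta$$
is a compactly supported bundle map commuting with $\delta$. The homotopy $\beta\kappa$ preserves each of the complexes $C_c^\infty\subset\mathcal D\subset C^\infty$, and $R$ maps all of them into the first one. So both inclusions are homotopy equivalences, and $H^*(\mathcal D)=H^*(W,Q)$.

{\it Step 3. Harmonic representatives.} The identity $\|Tw\|^2=\|\delta w\|^2+\|\delta^*w\|^2$ holds on $C_c^\infty$, hence on the domain of $T$. Consequently, for $y$ in this domain, $\delta y$ and $\delta^*y$ lie in $L^2$. Moreover, $\delta^*y$ is a limit of sections $\delta^*y_j$ with $y_j\in C_c^\infty$, so it is orthogonal to all closed $L^2$ sections.

The elements of $\ker T^{even}$ are smooth and closed. We claim that the resulting map $\ker T^{even}\to H^{even}(\mathcal D)$ is bijective.

Suppose that $w\in\ker T^{even}$ equals $\delta y$ with $y\in\mathcal D$. Approximate $w$ by $w_j\in C_c^\infty$ in the graph norm of $T$. Then $\|w\|^2=\lim(y,\delta^*w_j)=0$.

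Conversely, let $w\in\mathcal D$ be even and closed. By Step 1 we can write $w=w_0+\delta y+\delta^*y$, with $Tw_0=0$ and $y$ in the domain of $T$. The section $y$ is smooth by ellipticity. Now $\delta^*y=w-w_0-\delta y$ is closed, hence orthogonal to itself. Thus $w=w_0+\delta y$ with $y\in\mathcal D$.

The three steps give $\dim_\R\ker P=2\dim_\C H^{even}(W,Q)$.
\end{proof}

\subsection{The topological side}

\begin{proof}[Proof of Theorem \ref{th:div}]
The bundle $S$ is the spinor bundle of a $spin^c$--structure on $Y$ with determinant $\omega_Y^{-1}\otimes L^2=\cO(-W)$.

In real dimension $8k+4$ the complex spinor module has a conjugate--linear isometry with square $-1$ which preserves the grading and commutes with Clifford multiplication \cite[I.5]{LM}. By Schur's lemma it is unique up to conjugation by a unit scalar, and its stabilizer in $Spin^c$ is $Spin$. Hence outside $Y_1$ the map $J$ reduces the $spin^c$--structure to a spin structure. This is the spin structure of $(L,s)$. Indeed, by its construction $J$ is invariant under the double cover of $U(n)$ which is the structure group of $(TY,L,s)$.

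By assumption this spin structure extends from a collar of $M$ over $-F$. We extend the metric and the density from a neighborhood of $Y_0$ to $Z$. The spinor bundle of $-F$, with its quaternionic structure, then extends $S$, the Clifford multiplication and $J$.

By a partition of unity, we extend $D$ to an odd, formally self--adjoint operator with the prescribed symbol. Outside $Y_0$ we replace it by $\frac12(D+JDJ^{-1})$. This changes neither the symbol nor the operator near $Y_0$. The result is a Dirac datum on $Z$ which agrees with that of $Y$ near $Y_0$ and is quaternionic outside $Y_1$.

By Propositions \ref{prop:an} and \ref{prop:exc} and Lemma \ref{lem:hom}(b), $h(W)$ has the parity of the index of $D$ on $Z$. The determinant bundle on $Z$ is $\cO(-W)$, extended trivially by means of $s$. By the Atiyah--Singer theorem \cite[Appendix D]{LM} the index is (\ref{eq:ind}).
\end{proof}

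\section{The constant term of the Hilbert polynomial}

\subsection{Riemann--Roch}
We return to an isolated singularity as in \ref{ss:res}, now of dimension $n=4k+2$. Fix a spin structure $\fs$ on $M$ and a compact spin manifold $F$ bounding it. Set $Z=\tX\cup_M(-F)$. Formula (\ref{eq:ind}) defines $\ind(W,F)$ for every characteristic cycle $W$ of $\fs$, effective or not.

\begin{lemma}\label{lem:RR}
The sum $p(L_W)+\ind(W,F)$ does not depend on the characteristic cycle $W$ of $\fs$.
\end{lemma}

\begin{proof}
It is enough to compare $W$ and $W+2E_v$. Write $L=L_W$. The cohomology sequence of $0\to L(-E_v)\to L\to L|_{E_v}\to0$ gives
$$p(L(-E_v))-p(L)=\chi(E_v,L|_{E_v}).$$
On $\tX$ we have $e^{-W/2}\widehat A=\mathrm{ch}(L)\,\mathrm{td}(\tX)$. Therefore
\begin{align*}
\ind(W,F)-\ind(W+2E_v,F)&=\big\langle(1-e^{-E_v})\,e^{-W/2}\widehat A(Z),[Z]\big\rangle\\
&=\big\langle\mathrm{ch}(L)\,\mathrm{td}(E_v),[E_v]\big\rangle.
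\end{align*}
The two differences agree by the Hirzebruch--Riemann--Roch theorem on the projective manifold $E_v$.
\end{proof}

\subsection{The Hilbert function as a mod 2 index}
Fix a characteristic cycle $W$. The subspaces $H^0(\tX,L_W(-mA))$ form a divisorial filtration of $H^0(U,\Theta)$, with Hilbert function
$$\mathfrak h(m):=\dim H^0(U,\Theta)\big/H^0(\tX,L_W(-mA)).$$
Put $W_m=W+2mA$, so that $L_{W_m}=L_W(-mA)$. For $m\gg0$ the cycle $W_m$ is effective, and we are in the situation of \ref{ss:div} with $Y=\tX$.

\begin{lemma}\label{lem:Hilb}
For $m\gg0$ one has $\mathfrak h(m)=p(L_{W_m})$ and $h(W_m)=\mathfrak h(m)+d(\fs)$.
\end{lemma}

\begin{proof}
Write $L=L_{W_m}$ and $L'=\omega_{\tX}\otimes L^{-1}$. Since $-A$ is $\pi$--ample and $X$ is Stein, $H^q(\tX,L)=0$ for $q>0$ and $m\gg0$. This gives the first identity.

By (\ref{eq:dual}), it also gives $H^q_E(\tX,L')=0$ for $q<n$. Hence
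$$H^q(\tX,L')\cong H^q(U,\Theta)\qquad(q\leq n-2).$$
The cohomology sequence of (\ref{eq:Q}) now yields
$$H^0(Q)\cong H^0(U,\Theta)/H^0(\tX,L),\qquad H^q(Q)\cong H^q(U,\Theta)\quad(0<q\leq n-2).$$
Since $W_m$ has dimension $n-1$, which is odd, these cases cover all the even degrees.
\end{proof}

By Lemmas \ref{lem:RR} and \ref{lem:Hilb}, for $m\gg0$ we have
$$\mathfrak h(m)=\ind(W,F)-\ind(W+2mA,F)+p(L_W).$$
The right hand side is a polynomial in $m$ with constant term $p(L_W)$. On the other hand, Theorem \ref{th:div} and Lemma \ref{lem:Hilb} give
$$\mathfrak h(m)+d(\fs)\equiv\ind(W+2mA,F)\pmod2.$$
Comparing the two formulae, we obtain the following.

\begin{theorem}\label{th:sing}
Let $(X,o)$ be a normal isolated singularity of dimension $4k+2$. Let $\fs$ be a spin structure of its link, bounded by a compact spin manifold $F$. Then, for every characteristic cycle $W$ of $\fs$,
$$p(L_W)+d(\fs)\equiv\ind(W,F)\pmod 2.$$
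\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:B}]
The form $\Omega$ of \ref{ss:Gor} gives $M$ a stable $SU$--structure. The bordism group $\Omega^{SU}_{8k+3}$ is zero \cite[Chapter X]{St}. Hence $M$ bounds an $SU$--manifold, which is a spin filling of $\fs_{can}$. The congruence is Theorem \ref{th:sing} for $W=K$, combined with (\ref{eq:Gor}).
\end{proof}

\begin{remark}
Theorem \ref{th:B} does not hold in dimensions $n=4k$. There are closed spin manifolds of real dimension $8k$ with $\widehat A$--genus $1$, and the connected sum of $F$ with one of them changes the parity of $\ind(K,F)$.
\end{remark}

\section{The case of surface singularities}

\subsection{Rokhlin invariants}
Let $n=2$. Every spin structure $\fs$ of $M$ bounds a compact spin 4--manifold $F$. The residue of $\sign(F)$ modulo 16 is the Rokhlin invariant of $(M,\fs)$.

\begin{corollary}\label{cor:Rokhlin}
For any normal surface singularity, any spin structure $\fs$ of its link, and any characteristic cycle $W$ of $\fs$,
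$$\sign(F)\equiv-8\,p(L_W)-W^2-|\cV|\pmod{16}.$$
In particular, if $(X,o)$ is Gorenstein and $F$ bounds $\fs_{can}$, then
\begin{equation}\label{eq:Durfee}
\sign(F)\equiv-8p_g-K^2-|\cV|\pmod{16}.
\end{equation}
\end{corollary}

\begin{proof}
The intersection form of $\tX$ is negative definite of rank $|\cV|$. By Novikov additivity, $\sign(Z)=-|\cV|-\sign(F)$. By the signature theorem,
$$8\ind(W,F)=W^2-\sign(Z)=W^2+|\cV|+\sign(F).$$
Now apply Theorem \ref{th:sing}, in which $d(\fs)=0$.
\end{proof}

\subsection{The canonical framing and the $e$--invariant}
Assume that $(X,o)$ is Gorenstein. Choose a Hermitian metric on $U$ in which $\Omega$ has unit length. The structure group of $TU$ reduces to $SU(2)=Sp(1)$, so $TU$ is a quaternionic line bundle. If $\nu$ is the outward unit normal of $M$, then $\varphi_{can}$ is the framing $(i\nu,j\nu,k\nu)$ of $TM$. Its underlying spin structure is $\fs_{can}$.

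Let $F$ be a spin filling of $\fs_{can}$. The framing and the outward normal trivialize $TF$ along $M$, so there is a relative Pontryagin number $p_1[F,M]$. By \cite{ASm},
\begin{equation}\label{eq:e}
e_\R(M,\varphi_{can})=-\frac{p_1[F,M]}{48}\quad\text{in }\Q/\Z.
\end{equation}
[The sign is normalized so that the link of a smooth point has invariant $1/24$.]

\begin{proof}[Proof of Theorem \ref{th:A}]
The pair $(\nu,j\nu)$ is a complex frame of $T\tX|_M$ on which $\Omega$ is constant. Relative to this frame, $c_1$ is dual to $-K$. By the Poincar\'e--Hopf theorem, $c_2[\tX,M]=\chi(\tX)$. Hence
$$p_1[\tX,M]=K^2-2\chi(\tX).$$
The signature theorem on $Z$ reads
$$p_1[\tX,M]-p_1[F,M]=-3|\cV|-3\sign(F).$$
Substituting (\ref{eq:Durfee}), we get
\begin{align*}
p_1[F,M]&=K^2-2\chi(\tX)+3|\cV|+3\sign(F)\\
&\equiv-2\big(12p_g+K^2+\chi(\tX)\big)\pmod{48}.
\end{align*}
The theorem follows from (\ref{eq:e}).
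\end{proof}

\subsection{Examples}

\begin{example}\label{ex:cone}{\bf Cones over theta characteristics.}
Let $C$ be a smooth projective curve of genus $g\geq2$, let $\theta^2\cong\omega_C$, and set $X=\mathrm{Spec}\bigoplus_{m\geq0}H^0(C,\theta^m)$. This germ is Gorenstein. It is resolved by a single curve $E\cong C$, with $E^2=1-g$ and $K=-3E$. Moreover,
$$p_g=\sum_{m\geq0}h^1(C,\theta^m)=g+1+h^0(C,\theta).$$
Theorem \ref{th:A} gives
$$e_\R(M,\varphi_{can})=\frac{g-1}{24}+\frac{h^0(C,\theta)}2.$$
All these germs have the same resolution graph, and (\ref{eq:eC}) does not distinguish them. Nevertheless, even and odd theta characteristics give different classes in $\pi_3^s$.

As a check, take $g=2$ and $\theta$ odd. One such germ is $x^2+y^5+z^{10}=0$, with $\mu+1=37\equiv13\pmod{24}$, in agreement with the formula.
\end{example}

\begin{example}{\bf Integral homology spheres.}
If $M$ is an integral homology sphere, its Casson invariant satisfies $\lambda(M)\equiv\sign(F)/8\pmod2$. By (\ref{eq:Durfee}), the identity
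$$p_g=-\lambda(M)-(K^2+|\cV|)/8,$$
proposed by Neumann and Wahl \cite{NW} for complete intersections, holds modulo 2 for every Gorenstein germ with link $M$. For a non--Gorenstein germ, Corollary \ref{cor:Rokhlin} gives the same congruence with $p(L_K)$ in place of $p_g$.
\end{example}

\end{document}
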